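\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\BLP}{BLP}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\poly}{poly}
\newcommand{\coresize}{\textup{core-size}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\calI}{\mathcal I}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calR}{\mathcal R}
\newcommand{\calG}{\mathcal G}

\title{\Large\bf Testing the complexity of a finite-valued CSP language: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite-valued constraint language $\Gamma$ on a domain $D$ is tractable if it admits a symmetric binary fractional polymorphism, and NP-hard otherwise. A theorem of Kolmogorov states that this condition can be tested in $O(3^{|D|/3}\cdot\poly(\size(\Gamma)))$ time, and that the base $3^{1/3}$ is optimal under the {\em Strong Exponential Time Hypothesis} (SETH).

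We give a short proof of both bounds. The algorithm rounds the basic LP relaxation by merging variables instead of fixing them. It needs one run of the ellipsoid method and no prior theory of cores. The lower bound comes from a many-one reduction that uses a single non-unary cost function. This reduction repairs a step of the original argument, and it removes an extra assumption from the lower bound for crisp languages.
\end{abstract}

\section{Introduction}

In a {\em Valued Constraint Satisfaction Problem} (VCSP) one minimizes a sum of cost functions, each applied to some variables that range over a finite domain $D$. The difficulty of this task depends on the {\em language} $\Gamma$ from which the cost functions are drawn. Every finite language is either tractable or NP-hard~\cite{Bulatov,Zhuk,KO,KKR}. For {\em finite-valued} languages the dividing line is particularly simple. If $\Gamma$ admits a symmetric binary fractional polymorphism, then the basic linear programming relaxation (BLP) computes the optimal value of every instance~\cite{KTZ}. If it does not, then $\Gamma$ is NP-hard~\cite{TZ}. Following~\cite{K}, we call languages of the first kind {\em solvable}.

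Recognizing solvable languages is NP-complete when $D$ is part of the input~\cite{TZ}. The main theorem of Kolmogorov~\cite{K} locates the exponential complexity of this {\em meta-problem} for finite-valued languages:
\begin{itemize}
\item It can be solved in $O(3^{|D|/3}\cdot\poly(\size(\Gamma)))$ time, with certificates for a positive answer.
\item Under SETH, for no $\delta<1$ can it be solved in $O(3^{\delta|D|/3}\cdot\poly(\size(\Gamma)))$ time.
\end{itemize}
We give simpler proofs of both statements. The algorithms of~\cite{K} for general-valued languages and its ETH bound for binary languages are not treated here.

The main obstacle for an algorithm is that BLP yields optimal values, whereas the test needs optimal labelings. Fixing variables one at a time takes us outside the language, and is known to be safe only within a core. The proof in~\cite{K} therefore has three stages, each with its own use of the ellipsoid method: it finds a maximal partition of $D$, then a core, and then a fractional polymorphism of that core. It also relies on the Expansion Lemma of~\cite{KTZ} and on the fact that constants can be added to a core~\cite{KO}.

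We never fix a variable. Instead, we place next to the given instance a {\em reference instance} whose variables are the elements of $D$, and we merge variables for as long as the BLP value is unchanged. Merging stays inside the language. When it stops, some optimal labeling gives every block of merged variables a label {\em that belongs to the block itself}. There are at most $3^{|D|/3}$ labelings of this kind, and we try them all. The only results that we import for this are the tightness of BLP and standard facts on linear programming.

\paragraph{Other related work}
Several ingredients have earlier sources. Maximal partitions, and the count $3^{|D|/3}$ of their transversals, come from~\cite{K}. Using a VCSP solver as a separation oracle is due to Thapper and \v{Z}ivn\'y~\cite{TZ}. They also characterize cores through instances on the variable set $D$, and obtain an instance similar to our reference instance as a sum of exponentially many others. What we add on this point is a polynomial-time construction. For ordinary CSPs, reducing search to decision by equating variables goes back at least to Cohen~\cite{Cohen}, and simulating constants by a copy of the domain is a device of Bulatov, Jeavons and Krokhin~\cite{BJK}.

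For the lower bound we keep the domain $V\times\{0,1,2\}$ used in~\cite{CL,K}, as well as the ternary encoding of Boolean variables from~\cite{K} (see also~\cite[Theorem~2]{Lampis}). Our cost functions are different, and Remark~\ref{rem:gap} explains why a change is needed. The hypothesis is the usual one~\cite{IP}.

\begin{conjecture}[SETH]
For each $\gamma<1$ there is a $k$ such that no algorithm decides satisfiability of $k$-CNF formulas with $\ell$ variables in $O(2^{\gamma\ell})$ time.
\end{conjecture}

Section~\ref{sec:background} fixes the terminology, Section~\ref{sec:results} states the results, and Section~\ref{sec:proofs} proves them.

\section{Background}\label{sec:background}

Throughout, $D$ is a finite set of $d\ge2$ labels. A {\em language} $\Gamma$ is a finite set of {\em cost functions} $f:D^n\to\mathbb Q\cup\{\infty\}$ of various arities $n$. Each $f$ is given by listing its values on $\dom f=\{x: f(x)<\infty\}$, and $\size(\Gamma)$ is $d$ plus the total length of these lists. The language is {\em finite-valued} if $\infty$ never occurs, and {\em crisp} if only $0$ and $\infty$ occur. Its restriction to a set $B\subseteq D$ is denoted by $\Gamma[B]$.

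\begin{definition}
Let $\Gamma$ be finite-valued. A {\em $\Gamma$-instance} $\calI$ consists of a finite set $V$ of variables and an objective function on labelings $x:V\to D$ of the form
\[
f_\calI(x)=\sum_{t\in T}w_t\, f_t(x_{v(t,1)},\ldots,x_{v(t,n_t)}),\qquad f_t\in\Gamma,\quad w_t\in\mathbb Q_{\ge0}.
\]
A variable may occur several times in one term. A labeling is {\em optimal} if it minimizes $f_\calI$.
\end{definition}

\subsection{Polymorphisms and cores}

Operations $g:D^m\to D$ act on tuples coordinatewise. An operation is {\em idempotent} if $g(a,\ldots,a)=a$ for all $a$. It is {\em cyclic} if $m\ge2$ and it is invariant under cyclic shifts of its arguments. A binary cyclic operation is called {\em symmetric}. We apply the same adjectives to a distribution on operations when they hold throughout its support.

\begin{definition}
A probability distribution $\omega$ on $m$-ary operations is a {\em fractional polymorphism} of $\Gamma$ if
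\begin{equation}\label{eq:fpol}
\sum_{g\in\supp(\omega)}\omega(g)\,f(g(x^1,\ldots,x^m))\ \le\ \frac1m\sum_{i=1}^m f(x^i)
\qquad\forall f\in\Gamma,\ \ x^1,\ldots,x^m\in\dom f .
\end{equation}
The union of the supports of all such $\omega$ is denoted by $\supp^{(m)}(\Gamma)$.
\end{definition}

Summing over terms shows that~\eqref{eq:fpol} also holds for $f_\calI$. Hence, if $x$ is an optimal labeling and $h\in\supp^{(1)}(\Gamma)$, then $h\circ x$ is optimal too.

The language $\Gamma$ is a {\em core} if $\supp^{(1)}(\Gamma)$ consists of bijections. A set $B$ is a {\em core of $\Gamma$} if $\Gamma[B]$ is a core and $B=h(D)$ for some $h\in\supp^{(1)}(\Gamma)$. We write $\coresize(\Gamma)$ for the minimum of $|h(D)|$ over $h\in\supp^{(1)}(\Gamma)$.

\begin{definition}
A finite-valued language is {\em solvable} if it admits a symmetric binary fractional polymorphism. A crisp language is {\em solvable} if it admits a cyclic fractional polymorphism of some arity.
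\end{definition}

These are the tractability conditions in the two settings. Equivalent formulations, which we do not need, are listed in~\cite[Section~2.2]{K}.

\subsection{Basic LP relaxation}

The value $\BLP(\calI)$ is the minimum of $\sum_t w_t\sum_x\mu_t(x)f_t(x)$ over probability distributions $\mu_t$ on $D^{n_t}$ (for $t\in T$) and $\alpha_v$ on $D$ (for $v\in V$), where the $k$-th marginal of each $\mu_t$ must equal $\alpha_{v(t,k)}$. This linear program has polynomial size. Its feasible region is a nonempty polytope that does not depend on the weights.

\begin{theorem}[{\cite[Theorem 5]{KTZ}}]\label{th:BLP}
If $\Gamma$ is finite-valued and solvable, then $\BLP(\calI)=\min_x f_\calI(x)$ for every $\Gamma$-instance $\calI$.
\end{theorem}

The theorem is stated in~\cite{KTZ} for unit weights. The weighted form follows by clearing denominators and repeating terms.

\section{Our results}\label{sec:results}

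\paragraph{Finding optimal labelings}
The exponential part of the algorithm is confined to the following statement.

\begin{theorem}\label{th:round}
Given a finite-valued language $\Gamma$, one can compute a set $B\subseteq D$, and then for any given $\Gamma$-instance $\calI$ a labeling $x:V\to B$, so that the following holds whenever $\Gamma$ is solvable:
\begin{itemize}
\item[(a)] The labeling $x$ is optimal among all labelings $V\to D$.
\item[(b)] Every $h\in\supp^{(1)}(\Gamma)$ is injective on $B$.
\end{itemize}
Whether or not $\Gamma$ is solvable, each computation takes polynomial space and $3^{d/3}$ times polynomial time.
\end{theorem}

\paragraph{Testing solvability}
From this we derive the main algorithmic result of~\cite{K}, including its certificates.

\begin{theorem}\label{th:main}
One can decide whether a finite-valued language $\Gamma$ is solvable in $O(3^{d/3}\cdot\poly(\size(\Gamma)))$ time and polynomial space. If it is, the algorithm also outputs
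\begin{itemize}
\item a core $B$ of $\Gamma$, with $|B|=\coresize(\Gamma)$;
\item a unary fractional polymorphism $\omega_1$ of $\Gamma$ with $h(D)=B$ for all $h\in\supp(\omega_1)$;
\item an idempotent symmetric binary fractional polymorphism $\omega_2$ of $\Gamma[B]$.
\end{itemize}
They satisfy $|\supp(\omega_m)|\le1+\sum_{f\in\Gamma}\binom{|\dom f|}{m}$ for $m=1,2$.
\end{theorem}

\paragraph{Hardness results}
The matching lower bound holds for finite-valued and for crisp languages.

\begin{theorem}\label{th:hard}
Assume SETH, and let $L\in\{1,\infty\}$ and $\delta<1$. There is a family of $\{0,L\}$-valued languages, of bounded arity and of size polynomial in $d$, on which none of the following can be decided in $O(3^{\delta d/3}\cdot\poly(\size(\Gamma)))$ time:
\begin{itemize}
\item[(a)] whether $\Gamma$ is solvable;
\item[(b)] whether $\coresize(\Gamma)\le d/3$;
\item[(c)] whether $\Gamma$ is a core.
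\end{itemize}
\end{theorem}

Parts (a) and (b) are stated in~\cite{K}. For $L=\infty$, part (a) is given there under the further assumption that core crisp languages have a uniform polynomial-time algorithm. We do not need this assumption.

\section{Proofs}\label{sec:proofs}

\subsection{Ellipsoid method}

We use the following standard result.

\begin{theorem}[{\cite[Theorem 6.4.1]{GLS}}]\label{th:ellipsoid}
Consider a system of linear inequalities in $N$ variables, each of encoding length at most $\phi$. Suppose that an oracle, given a rational point, either confirms that it is feasible or returns an inequality of the system that it violates. There is a deterministic algorithm that, given only $N$, $\phi$ and the oracle, finds a feasible point or reports that none exists. Its running time, with oracle calls counted as single steps, is polynomial in $N+\phi$.
\end{theorem}

We let the algorithm query any point that it is about to output. If every query is answered by a violated inequality, then {\em the returned inequalities are already infeasible}. Indeed, the run is also a valid run for the subsystem that they form.

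\subsection{A reference instance}

A labeling of an instance with variable set $D$ is a map $D\to D$, so it can be composed with other labelings.

\begin{lemma}\label{lem:ref}
Given a finite-valued $\Gamma$, one can compute in polynomial time a $\Gamma$-instance $\calR$ with variable set $D$ that has the following property if $\Gamma$ is solvable. Whenever $g$ is optimal for $\calR$ and $s$ is optimal for some $\Gamma$-instance $\calJ$, the labeling $g\circ s$ is optimal for $\calJ$.
\end{lemma}

\begin{proof}
Let $y\ge0$ be a rational vector indexed by the pairs $(f,x)$ with $f\in\Gamma$ and $x\in\dom f$. Define the instance $\calI_y$ on the variable set $D$ by
\[
f_{\calI_y}(g)=\sum_{(f,x)}y(f,x)\,f(g(x))\qquad\forall g:D\to D .
\]
Its relaxation can be written as $\min\{y^\top C\mu : P\mu=\beta,\ \mu\ge0\}$, where $C,P,\beta$ have polynomial size and do not depend on $y$. By LP duality, $\BLP(\calI_y)\ge f_{\calI_y}(\id)$ holds if and only if there is a rational $\lambda$ with
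\begin{equation}\label{eq:cone}
y\ge0,\qquad P^\top\lambda\le C^\top y,\qquad \beta^\top\lambda\ge f_{\calI_y}(\id).
\end{equation}
This is a homogeneous linear system in $z=(y,\lambda)$. For each of its inequalities, use linear programming to find a solution in which that inequality is strict, if there is one. Let $z^*=(y^*,\lambda^*)$ be the sum of the solutions found, and put $\calR=\calI_{y^*}$. Each inequality is either strict at $z^*$ or tight at all solutions. So for every solution $z$, the vector $z^*-\varepsilon z$ is a solution for some rational $\varepsilon>0$.

Now let $\Gamma$ be solvable. By Theorem~\ref{th:BLP}, a vector $y\ge0$ extends to a solution of~\eqref{eq:cone} exactly when $\id$ is optimal for $\calI_y$. Take $g$, $s$ and $\calJ$ as in the statement. After collecting terms, the function $h\mapsto f_\calJ(h\circ s)$ is $f_{\calI_y}$ for some $y\ge0$. It is minimized by $\id$, because $s$ is optimal. Hence $y$ extends to a solution of~\eqref{eq:cone}, and so does $y^*-\varepsilon y$ for some $\varepsilon>0$. In the decomposition
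\[
f_\calR=\varepsilon f_{\calI_y}+f_{\calI_{y^*-\varepsilon y}}
\]
both summands are minimized by $\id$. The minimizer $g$ of their sum must therefore minimize each of them. In particular, $f_\calJ(g\circ s)=f_\calJ(s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:round} (rounding by merging variables)}

For an instance $\calJ$ and a partition $\Pi$ of its variables, let $\calJ/\Pi$ be the instance obtained by merging each block into one variable. It is again a $\Gamma$-instance, and its labelings correspond to the labelings of $\calJ$ that are constant on blocks.

\medskip\noindent
{\bf Procedure} {\tt Merge}$(\calI)$.
\begin{enumerate}
\item Let $\calJ$ be the disjoint union of $\calR$ and $\calI$, with variable set $W=D\sqcup V$. Let $\Pi$ be the partition of $W$ into singletons.
\item While uniting some two blocks of $\Pi$ gives a partition $\Pi'$ with $\BLP(\calJ/\Pi')=\BLP(\calJ)$, replace $\Pi$ by $\Pi'$.
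\item Call a labeling of $\calJ$ a {\em candidate} if on every block $A$ it is constant, with value in $A\cap D$. Return a cheapest candidate, or an arbitrary labeling if there are no candidates.
\end{enumerate}

Step 2 solves $O(|W|^3)$ linear programs. Since $j\le3^{j/3}$ for every integer $j\ge0$, the number of candidates is
\[
\prod_{A\in\Pi}|A\cap D|\ \le\ 3^{d/3}.
\]
They can be enumerated one at a time, which gives the required time and space bounds.

Assume from now on that $\Gamma$ is solvable. By Theorem~\ref{th:BLP}, the test in step 2 succeeds exactly when some optimal labeling of $\calJ$ is constant on the blocks of $\Pi'$. The final partition thus has the following property.
\begin{itemize}
\item[($\star$)] Some optimal labeling of $\calJ$ is constant on blocks, and every such labeling gives distinct labels to distinct blocks.
\end{itemize}

\begin{lemma}\label{lem:candidate}
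Some candidate is an optimal labeling of $\calJ$.
\end{lemma}

\begin{proof}
Let $s$ be optimal for $\calJ$ and constant on blocks. As $\calJ$ is a disjoint union, $g=s|_D$ is optimal for $\calR$. Choose $k\ge1$ such that $e=g^k$ satisfies $e\circ e=e$ (for example, $k=d!$), and put
\[
t=e\circ g^{k-1}\circ s .
\]
Then $t$ is constant on blocks, and it is optimal by repeated use of Lemma~\ref{lem:ref}. Also, $t|_D=e\circ g^k=e$. Consider any $w\in W$ and its label $a=t(w)$. Since $a\in e(D)$, we have $t(a)=e(a)=a$. So the variables $a$ and $w$ receive the same label, and by ($\star$) they lie in the same block. Thus $t$ is a candidate.
\end{proof}

Consequently, {\tt Merge}$(\calI)$ returns an optimal labeling of $\calJ$, and its restriction to $V$ is optimal for $\calI$.

To define $B$, run {\tt Merge} once on the empty instance, so that $\calJ=\calR$. Let $r:D\to D$ be the output and put $B=r(D)$. If $h\in\supp^{(1)}(\Gamma)$, then $h\circ r$ is optimal for $\calR$ and constant on the blocks of this run. By ($\star$) it separates these blocks, so $h$ is injective on $B$. This proves~(b).

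For a given $\calI$, compute $t={\tt Merge}(\calI)$ and return $x=r\circ t|_V$. This labeling takes values in $B$, and it is optimal by Lemma~\ref{lem:ref}. This proves~(a). \qed

\subsection{Proof of Theorem~\ref{th:main} (testing solvability)}

Compute the set $B$ of Theorem~\ref{th:round}. For a symmetric operation $g:D^2\to D$ define a vector $c_g$ by
\[
c_g(f,x,x')=f(g(x,x'))-\tfrac12\bigl(f(x)+f(x')\bigr)\qquad\forall f\in\Gamma,\ \ x,x'\in\dom f .
\]
A distribution $\omega$ on symmetric operations is a fractional polymorphism if and only if $\sum_g\omega(g)c_g\le0$. Let $\calG$ be the set of symmetric operations $D^2\to B$. We apply Theorem~\ref{th:ellipsoid} to the system
\begin{equation}\label{eq:dual}
y\ge0,\qquad\langle c_g,y\rangle\ge1\quad\forall g\in\calG ,
\end{equation}
whose dimension and individual inequalities have polynomial size.

\paragraph{The oracle}
If a query $y$ has a negative coordinate, return the corresponding inequality. Otherwise, view symmetric operations as labelings of the unordered pairs $\{a,b\}\subseteq D$, with $a=b$ allowed. Up to an additive constant, $g\mapsto\langle c_g,y\rangle$ is then the objective function of a $\Gamma$-instance, with one term of weight $y(f,x,x')$ for each triple $(f,x,x')$. For this instance Theorem~\ref{th:round} supplies some $g\in\calG$. If $\langle c_g,y\rangle\le0$, return the inequality of $g$. If not, stop and {\em reject} $\Gamma$.

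A solvable language is never rejected. Indeed, averaging over its symmetric fractional polymorphism shows that the minimum of $\langle c_g,y\rangle$ over all symmetric $g:D^2\to D$ is at most $0$. By Theorem~\ref{th:round}(a), the computed operation attains this minimum.

If the run ends without rejection, then every query was answered by a violated inequality. So we hold a set $\calG'\subseteq\calG$ of polynomial size such that~\eqref{eq:dual} is infeasible with $\calG'$ in place of $\calG$. By Farkas' lemma there is a distribution $\omega$ on $\calG'$ with $\sum_g\omega(g)c_g\le0$, and we find it by linear programming. It proves that $\Gamma$ is solvable, so we {\em accept}.

The algorithm calls Theorem~\ref{th:round} polynomially many times, on instances of polynomial size. This settles the decision problem. It remains to extract the certificates from $\omega$.

\paragraph{The core and $\omega_1$}
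For $g\in\supp(\omega)$ let $\hat g(a)=g(a,a)$, and let $\omega_1$ be the distribution of $\hat g$ for $g\sim\omega$. Taking $x^1=x^2$ in~\eqref{eq:fpol} shows that $\omega_1$ is a fractional polymorphism. Each $\hat g$ maps $D$ into $B$, and is injective on $B$ by Theorem~\ref{th:round}(b). Hence $\hat g(D)=B$, and $\hat g$ restricts to a permutation $\pi_g$ of $B$. Theorem~\ref{th:round}(b) also gives $|h(D)|\ge|B|$ for all $h\in\supp^{(1)}(\Gamma)$, so $|B|=\coresize(\Gamma)$.

Let $\nu$ be any unary fractional polymorphism of $\Gamma[B]$. For independent $h\sim\nu$ and $g\sim\omega$, the distribution of $h\circ\hat g$ is a fractional polymorphism of $\Gamma$, by two uses of~\eqref{eq:fpol}. So each $h\circ\hat g$ is injective on $B$, and hence so is each $h\in\supp(\nu)$. Thus $B$ is a core of $\Gamma$.

\paragraph{The polymorphism $\omega_2$}
We claim that $f(\pi_g(x))=f(x)$ for all $g\in\supp(\omega)$, all $f\in\Gamma$, and all $x\in B^n$, where $n$ is the arity of $f$. Fix $f$ and use induction on the value $c=f(x)$. By the induction hypothesis, each $\pi_g$ permutes the tuples in $B^n$ of cost less than $c$. Since it also permutes $B^n$, we get $f(\pi_g(x))\ge c$. The mean of $f(\pi_g(x))$ over $g\sim\omega$ is at most $c$, so equality holds for every $g$.

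The operation $\pi_g^{-1}\circ g|_{B^2}$ is symmetric and idempotent, and by the claim it produces the same costs as $g$. Its distribution $\omega_2$ is therefore an idempotent symmetric fractional polymorphism of $\Gamma[B]$.

\paragraph{Support sizes}
Replace each $\omega_m$ by a vertex of the polytope of distributions on $\supp(\omega_m)$ that satisfy~\eqref{eq:fpol}. Such a vertex can be found in polynomial time. If~\eqref{eq:fpol} amounts to $M$ inequalities, the vertex has at most $M+1$ nonzero entries. For $\omega_1$ we have $M=\sum_f|\dom f|$. For $\omega_2$, idempotence and symmetry leave one inequality for each unordered pair of distinct tuples, so $M\le\sum_f\binom{|\dom f|}{2}$. \qed

\subsection{Proof of Theorem~\ref{th:hard} (hardness under SETH)}

Let $V$ be a nonempty finite set, $D=V\times\{0,1,2\}$ and $D_v=\{v\}\times\{0,1,2\}$. Let $F\subseteq D^n$ be a set of {\em forbidden tuples}. A {\em transversal} is a set $B\subseteq D$ with exactly one element in each $D_v$. It is {\em independent} if $B^n\cap F=\varnothing$. Define the language $\Gamma_F=\{f\}\cup\{u_v:v\in V\}$ by
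\[
u_v(a)=\begin{cases}0&\text{if }a\in D_v,\\ L&\text{otherwise,}\end{cases}
\qquad\qquad
f(y,a,a')=\begin{cases}L&\text{if }y\in F\text{ and }a=a',\\0&\text{otherwise,}\end{cases}
\]
where $y\in D^n$ and $a,a'\in D$.

\begin{lemma}\label{lem:gadget}
(a) If an independent transversal exists, then $\Gamma_F$ admits a symmetric binary fractional polymorphism and $\coresize(\Gamma_F)\le d/3$. \\
(b) If none exists, then $\Gamma_F$ is a core and admits no cyclic fractional polymorphism of any arity.
\end{lemma}

\begin{proof}
(a) Let $B$ be an independent transversal, and let $r$ send each $D_v$ to its element in $B$. Then $u_v\circ r=u_v$ for all $v$, and $f$ vanishes on $B^{n+2}$. Hence the point mass at $r$ is a fractional polymorphism, and $\coresize(\Gamma_F)\le|B|=d/3$. For the same reasons, given any linear order on $D$, the uniform distribution on $r\circ\min$ and $r\circ\max$ is a symmetric fractional polymorphism.

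(b) Suppose that some $g\in\supp^{(m)}(\Gamma_F)$ satisfies $g(z)=g(z')$, where $z,z'\in D^m$ differ in every coordinate. We construct an independent transversal. Since costs are nonnegative, \eqref{eq:fpol} shows that $g$ maps tuples of cost $0$ to a tuple of cost $0$. Write $\hat g(a)=g(a,\ldots,a)$. The functions $u_v$ force $\hat g(D_v)\subseteq D_v$, so $\hat g(D)$ contains a transversal $B$. Every tuple of $B^n$ has the form $\hat g(y)$ with $y\in D^n$. The $m$ tuples $(y,z_i,z'_i)$ have cost $0$ under $f$, and therefore so does their image $(\hat g(y),g(z),g(z'))$. As $g(z)=g(z')$, this means that $\hat g(y)\notin F$. Thus $B$ is independent.

A non-injective unary operation has such a pair $z,z'$. So does a cyclic operation: take for $z$ a proper colouring of the $m$-cycle with at most three labels, and for $z'$ its cyclic shift. Hence neither kind of operation can occur when there is no independent transversal.
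\end{proof}

Each of the three questions in Theorem~\ref{th:hard} therefore decides whether an independent transversal exists. It remains to encode satisfiability.

We may assume $\delta>0$. Choose positive integers $p,q$ with $\delta\log_23<p/q\le\log_23$. Then $2^p\le3^q$, and $3^{\delta q}=2^{\gamma p}$ for some $\gamma<1$. Fix $\gamma'\in(\gamma,1)$ and take the integer $k$ that SETH provides for $\gamma'$.

Let $\varphi$ be a $k$-CNF formula with $\ell$ variables and no empty clause. Split its variables into $\lceil\ell/p\rceil$ groups of size $p$, adding dummy variables if needed. Represent each group by $q$ ternary variables through a fixed surjection $\{0,1,2\}^q\to\{0,1\}^p$. Let $V$ be the set of ternary variables, so that transversals are the graphs of assignments to $V$. A clause depends on at most $n=kq$ ternary variables. For each assignment to these variables that falsifies the clause, put into $F$ the tuple of its (variable, value) pairs, padded to length $n$ by repeating an entry. Then $\varphi$ is satisfiable if and only if an independent transversal exists.

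The languages $\Gamma_F$ obtained in this way have arity at most $kq+2$ and size polynomial in $d=3q\lceil\ell/p\rceil$. They can be built in polynomial time. Since
\[
3^{\delta d/3}=2^{\gamma p\lceil\ell/p\rceil}=O(2^{\gamma\ell}),
\]
an algorithm for (a), (b) or (c) with the stated running time would decide $\varphi$ in $O(2^{\gamma\ell}\poly(\ell))=O(2^{\gamma'\ell})$ time. This contradicts the choice of $k$. \qed

\begin{remark}\label{rem:gap}
In the reduction of~\cite[Section 4.6]{K}, a constraint on variables $v_1,\ldots,v_n$ becomes a function that takes the value $L$ on all tuples outside $D_{v_1}\times\cdots\times D_{v_n}$. It is claimed there that satisfiable instances give solvable languages. For $L=1$ this fails as soon as $v_1\ne v_2$. Take a tuple $(a,b,\ldots)$ of cost $0$ and the tuple $(b,a,\ldots)$, which has cost $1$. Every symmetric operation maps this pair to a tuple $(c,c,\ldots)$ of cost $1>\frac12$, contrary to~\eqref{eq:fpol}. Our function $f$ avoids the problem by charging only for forbidden tuples, and Theorem~\ref{th:hard} shows that the lower bound stated in~\cite{K} is correct.
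\end{remark}

\end{document}
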